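\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Tukey--Kramer intervals for multinomial proportions and covariate-adjusted means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The generalized Tukey conjecture says that studentized range intervals for all
pairwise differences of correlated normal means are conservative. Published
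proofs cover three means, and covariance matrices that are equivalent to
diagonal ones. We prove the conjecture for the multinomial covariance matrix,
with any number of categories and at every confidence level, provided no two
categories together hold a majority. A simple modification of the intervals is
asymptotically valid without that proviso. We also prove the conjecture for the
balanced analysis of covariance with one fixed covariate and up to ten groups,
under an explicit bound on the variance inflation. Both results follow from a
general sufficient condition which involves only linear algebra and does not
depend on the confidence level. We do not prove the conjecture for arbitrary
covariance matrices.
\end{abstract}

\section{Introduction}

Many studies end by comparing every pair among $k$ estimates. The estimates are
often correlated: the shares of different answers in a survey compete for the
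same respondents, and treatment means adjusted for a covariate depend on the
same estimated slope. A standard model for such comparisons is
$Y \sim \rN_k(\mu, \sigma^2 V)$ with $V$ known, together with an independent
variance estimate $S^2$ such that $\nu S^2/\sigma^2 \sim \chi^2_\nu$. The
intervals of \citet{Tukey1953} and \citet{Kramer1956, Kramer1957} for the
differences $\mu_i - \mu_j$ are
\begin{equation}\label{eq:intervals}
  Y_i - Y_j \pm q_\alpha S\, d_{ij}/\sqrt{2},
  \qquad d_{ij}^2 = V_{ii} + V_{jj} - 2V_{ij},
\end{equation}
where $q_\alpha$ is the upper $\alpha$ quantile of the studentized range for $k$
means and $\nu$ degrees of freedom. Let $X \sim \rN_k(0, V)$ and
\[
  G_V(t) = \Prob(|X_i - X_j| \leq t\, d_{ij} \text{ for all } i < j).
\]
The simultaneous coverage of \eqref{eq:intervals} is
$\E[G_V\{q_\alpha S/(\sqrt{2}\sigma)\}]$, which equals $1 - \alpha$ when $V = I$.
The intervals are therefore conservative for every $\alpha$ and $\nu$ if
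\begin{equation}\label{eq:conj}
  G_V(t) \geq G_I(t) \quad \text{for all } t > 0.
\end{equation}
The assertion that \eqref{eq:conj} holds for every $V$ is known as the
generalized Tukey conjecture; see \citet{Hochberg.Tamhane1987} for its history.

\citet{Hayter1984} proved \eqref{eq:conj} for diagonal $V$, and \citet{Brown1984}
proved it for every $V$ when $k = 3$. \citet{Hayter1989} treated the additive
case $d_{ij}^2 = v_i + v_j$ with positive $v_i$, in which the differences are
distributed as for a diagonal matrix. These are the most general published
results we know of. Numerical work supports the conjecture, most recently for
mixed model covariance structures \citep{Ivanchenko.Yamnenko2026}. Inequalities
that hold for all correlation matrices do not settle it. That of
\citet{Sidak1967} ignores the linear relations among the differences and leads to
a larger critical value, and the sharp bounds of \citet{Mulgund2026} and
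\citet{Jin.etal2026} concern one-sided maxima of unrestricted vectors.

Additivity is a strong requirement, since it makes $X_i - X_j$ and $X_l - X_n$
uncorrelated whenever the four indices are distinct. It fails in both of the
applications mentioned above.

\begin{example}\label{ex:one}
Sample proportions from a multinomial distribution with probability vector $p$
have covariance matrix proportional to $V = \diag(p) - pp^\tsp$. The covariance
between two disjoint differences is $-(p_i - p_j)(p_l - p_n)$. For $k \geq 4$,
additivity thus holds only when at least $k - 1$ of the probabilities are equal.
The classical intervals for the $p_i - p_j$ use Bonferroni or Scheff\'e critical
values \citep{Goodman1965}. Similarly, adjusted means in a balanced analysis of
covariance have $V = I + \tau\tau^\tsp$, where $\tau$ is proportional to the
centered group means of the covariate. This is additive only when at least
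$k - 1$ of those means are equal.
\end{example}

Our main result, Theorem \ref{thm:mult}, gives \eqref{eq:conj} for
$V = \diag(p) - pp^\tsp$ whenever $p_i + p_j \leq 1/2 + 2\min_l p_l$ for all
$i \neq j$. There is no restriction on $k$, on the level, or on the ratios of the
standard errors, and the theorem of \citet{Hayter1984} is a limiting case.
Theorem \ref{thm:ancova} gives \eqref{eq:conj} for $V = I + \tau\tau^\tsp$ and
$k \leq 10$ under an explicit bound on $\tau$.

To prove these results we add independent noise of equal variance to the $k$
estimates and show that coverage decreases. In the manner of
\citet{Plackett1954}, the derivative is an integral over the boundary of the
acceptance region. Each facet contributes a mean of a normal vector truncated to
an intersection of slabs. The slabs have no common center, so the inequality of
\citet{Anderson1955} does not give the sign of that mean. We obtain the sign by
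adapting to off-center slabs the Laplace transform argument with which
\citet{Royen2014} proved the Gaussian correlation inequality. What remains is a
finite list of least squares problems, described in Section \ref{sec:crit}.
Sections \ref{sec:mult} and \ref{sec:ancova} treat the two applications, and the
proofs are in the Appendix.

\section{A sufficient condition}\label{sec:crit}

\subsection{Truncated normal means}

Our first result reduces the sign of a truncated mean to the signs of finitely
many numbers that do not depend on the widths of the slabs.

\begin{lemma}\label{lem:slabs}
Let $Z \sim \rN_m(0, I)$, $u_1, \dots, u_N, \theta \in \R{m}$, and
$c \in \R{N}$. For each $F \subseteq \{1, \dots, N\}$ such that the $u_n$,
$n \in F$, are linearly independent, let $z_F$ be the solution of smallest
Euclidean norm to $u_n^\tsp z = c_n$, $n \in F$. If $\theta^\tsp z_F \geq 0$ for
every such $F$, then for all $r_1, \dots, r_N \geq 0$,
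\[
  \E\left[\theta^\tsp Z\;
  \I\{|u_n^\tsp Z - c_n| \leq r_n,\ n = 1, \dots, N\}\right] \geq 0.
\]
\end{lemma}

\subsection{Patterns}

Suppose from now on that $k \geq 3$ and $V$ is positive definite. Fix two
distinct indices $i$ and $j$, and write $b = e_i - e_j$ and $d = d_{ij}$, where
$e_1, \dots, e_k$ is the standard basis. For $l \notin \{i, j\}$ define
\begin{equation}\label{eq:centers}
  m_l = \frac{d_{jl} - d_{il}}{2}
  \quad\text{and}\quad
  \zeta_l = \frac{d_{jl}^2 - d_{il}^2}{2d}.
\end{equation}
Given $X_i - X_j = td$, the variable $X_l - (X_i + X_j)/2$ has mean $t\zeta_l$,
while the comparisons of $l$ with $i$ and $j$ confine it to an interval with
center $tm_l$.

A \emph{pattern} $\pi$ for the pair $\{i, j\}$ is a partition of the other
$k - 2$ indices into blocks, where each block is either \emph{free} or
\emph{anchored} at one of its elements. If $l$ is in an anchored block, we write
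$l^*$ for the anchor. Let $x^\pi$ be the minimizer of $x^\tsp V^{-1}x$ over the
$x \in \R{k}$ that are constant on every block and satisfy
\[
  x_i - x_j = d
  \quad\text{and}\quad
  x_l - (x_i + x_j)/2 = m_{l^*} \text{ for all $l$ in anchored blocks.}
\]
We say $V$ satisfies the \emph{pattern condition} if, for every pair and every
pattern,
\begin{equation}\label{eq:pattern}
  T_\pi := b^\tsp V^{-1}x^\pi - 2/d \geq 0.
\end{equation}
The condition is unaffected by exchanging $i$ and $j$, which changes the signs of
both $b$ and $x^\pi$. It is also unaffected by multiplying $V$ by a positive
number.

\begin{theorem}\label{thm:crit}
If $V + sI$ satisfies the pattern condition for every $s \geq 0$, then
$s \mapsto G_{V + sI}(t)$ is non-increasing on $[0, \infty)$ for every $t > 0$,
and \eqref{eq:conj} holds.
\end{theorem}

In applications it is easier to work with a dual expression for $T_\pi$. Let $A$
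be the union of the anchored blocks and $R = A \cup \{i, j\}$. We call $R$ and
the free blocks the \emph{classes} of the pattern; they partition
$\{1, \dots, k\}$.

\begin{lemma}\label{lem:dual}
Suppose $f \in \R{k}$ sums to zero on every class and $Vf - b$ is constant on
every class. Then
\begin{equation}\label{eq:dual}
  T_\pi = \sum_{l \in A} f_l (m_{l^*} - \zeta_l) - \sum_{l \notin R} f_l \zeta_l.
\end{equation}
\end{lemma}

\section{Multinomial proportions}\label{sec:mult}

The multinomial covariance matrices are not closed under the addition of noise,
so we state the result for a larger family that is.

\begin{theorem}\label{thm:mult}
Let $s > 0$ and let $a \in [0, \infty)^k$ satisfy (i) $\sum_l a_l \leq 1$ and
(ii) $a_i + a_j \leq 1/2$ for all $i \neq j$. Then
\[
  V = sI + \diag(a) - aa^\tsp
\]
satisfies the pattern condition and \eqref{eq:conj}.
\end{theorem}

The function $G_V$ depends on $V$ only through the covariances of contrasts. For
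a probability vector $p$ with positive elements, take $s = \min_l p_l$ and
$a_l = p_l - s$. The matrix in the theorem then agrees with $\diag(p) - pp^\tsp$
on contrasts, which gives the result stated in the Introduction. The same
conclusion holds for the Dirichlet and multivariate hypergeometric covariance
matrices, which are multiples of multinomial ones. To recover the theorem of
\citet{Hayter1984} for $\diag(v)$, take $s = \epsilon\min_l v_l$ and
$a_l = \epsilon v_l - s$, and note $V/\epsilon \to \diag(v)$ as $\epsilon \to 0$.

If two categories dominate, valid intervals are obtained by shrinking the term
that accounts for the negative correlation. Let
$p_{(1)} \geq \cdots \geq p_{(k)}$ be the ordered probabilities and
\[
  \beta(p) = 1/\max\{1,\ 2(p_{(1)} + p_{(2)} - 2p_{(k)})\} \in [1/2, 1].
\]

\begin{corollary}\label{cor:mult}
Let $n\hat{p}$ be multinomial with $n$ trials and a fixed probability vector $p$
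with positive elements, and let $q_\alpha$ be the upper $\alpha$ quantile of the
range of $k$ independent standard normal variables. As $n \to \infty$, the
probability that the intervals
\[
  \hat{p}_i - \hat{p}_j \pm q_\alpha
  \left\{\frac{\hat{p}_i + \hat{p}_j - \beta(\hat{p})(\hat{p}_i - \hat{p}_j)^2}{2n}\right\}^{1/2}
\]
cover all the $p_i - p_j$ converges to a limit that is at least $1 - \alpha$. If
$p_{(1)} + p_{(2)} \leq 1/2 + 2p_{(k)}$, the same is true with $\beta(\hat{p})$
replaced by one, that is, with the usual standard errors.
\end{corollary}

\section{Adjusted means}\label{sec:ancova}

Consider a normal linear model with $k$ groups of $n$ observations and one fixed
covariate with a common slope. Let $\bar{x}_i$ be the covariate mean in group
$i$, $\bar{x}$ the overall mean, and $S_{xx} > 0$ the within-group sum of squares.
The adjusted means have covariance matrix $(\sigma^2/n)(I + \tau\tau^\tsp)$, with
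$\tau_i = (n/S_{xx})^{1/2}(\bar{x}_i - \bar{x})$. Adjustment multiplies the
variance of a pairwise difference by at most
\[
  \gamma = 1 + \max_{i, j}(\tau_i - \tau_j)^2/2.
\]

\begin{theorem}\label{thm:ancova}
If $\gamma\,(k - 5 + 2\sqrt{k - 2}) \leq 12$, then $V = I + \tau\tau^\tsp$
satisfies the pattern condition and \eqref{eq:conj}.
\end{theorem}

The guarantee holds in finite samples, for the observed covariate values. Table
\ref{tab:gamma} gives the permitted inflation. With five groups, for instance,
adjustment may more than triple the variance of a comparison.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccccc}
$k$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
$\gamma$ & 6.56 & 3.46 & 2.40 & 1.85 & 1.51 & 1.29 & 1.12
\end{tabular}
\caption{Largest variance inflation covered by Theorem \ref{thm:ancova}, rounded
down.}
\label{tab:gamma}
\end{table}

\section{Discussion}

We have proved the generalized Tukey conjecture for two families of non-additive
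covariance matrices, one of them in every dimension. The results hold at all
confidence levels because the level enters the pattern condition only as a common
scale factor, which cancels.

The conjecture for arbitrary $V$ remains open, and we do not know whether
condition (ii) of Theorem \ref{thm:mult} or the bound in Theorem \ref{thm:ancova}
can be dropped. The pattern condition alone cannot give the full conjecture: at
the end of Appendix \ref{app:ancova} we show it fails for some matrices
arbitrarily close to $I$ when $k = 22$. The failure comes from large blocks whose
anchors are atypical. Further progress by this route would need to show that such
patterns carry little weight, or to use cancellation between facets.

\appendix

\section{Proofs for Section \ref{sec:crit}}

\begin{proof}[Proof of Lemma \ref{lem:slabs}]
Let $U$ be the matrix with rows $u_n^\tsp$, and $U_F$ its submatrix with rows in
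$F$. For $\lambda \in (0, \infty)^N$, put $\Lambda = \diag(\lambda)$,
$M = I + U^\tsp\Lambda U$, and $\lambda^F = \prod_{n \in F}\lambda_n$. Sylvester's
identity and the expansion in principal minors give, for $\epsilon \in \R{}$,
\[
  \det(M + \epsilon\,\theta c^\tsp\Lambda U)
  = \det\{I + \Lambda U(U^\tsp + \epsilon\,\theta c^\tsp)\}
  = \sum_F \lambda^F\det\{U_F(U_F^\tsp + \epsilon\,\theta c_F^\tsp)\}.
\]
A term vanishes if the rows of $U_F$ are dependent. Otherwise
$z_F = U_F^\tsp(U_FU_F^\tsp)^{-1}c_F$, and the determinant is
$\det(U_FU_F^\tsp)(1 + \epsilon\,\theta^\tsp z_F)$. Comparing coefficients of
$\epsilon$,
\begin{equation}\label{eq:jacobi}
  \det(M)\,\theta^\tsp M^{-1}U^\tsp\Lambda c = \sum_F w_F\lambda^F,
  \qquad w_F = \det(U_FU_F^\tsp)\,\theta^\tsp z_F \geq 0,
\end{equation}
where the sum is over the independent sets. This is a form of the identity of
\citet{Jacobi1841} for least squares solutions.

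Let $Q_n = (u_n^\tsp Z - c_n)^2/2$ and $h(y) = \E[\theta^\tsp Z\,\I\{Q \leq y\}]$
for $y \in [0, \infty)^N$, with the inequality read elementwise. The function $h$
is bounded. Weighting the density of $Z$ by $\exp(-\lambda^\tsp Q)$ and
normalizing gives a normal density with mean $M^{-1}U^\tsp\Lambda c$. Hence, by
Fubini's theorem and \eqref{eq:jacobi},
\begin{equation}\label{eq:laplace}
  \int_{[0,\infty)^N} e^{-\lambda^\tsp y}h(y)\,\dd y
  = \frac{\E(\theta^\tsp Z e^{-\lambda^\tsp Q})}{\prod_n\lambda_n}
  = \sum_F w_F\,\frac{\E(e^{-\lambda^\tsp Q})}{\det(M)}
    \prod_{n \notin F}\frac{1}{\lambda_n}.
\end{equation}
If $Z'$ and $Z''$ are independent copies of $Z$, then
$\E(e^{-\lambda^\tsp Q})/\det(M)$ is the Laplace transform of the random vector
with elements $Q_n + \{(u_n^\tsp Z')^2 + (u_n^\tsp Z'')^2\}/2$. Also,
$\prod_{n \notin F}\lambda_n^{-1}$ is the Laplace transform of the product of
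point masses at zero for $n \in F$ and Lebesgue measures on $[0, \infty)$ for
$n \notin F$. Thus the right side of \eqref{eq:laplace} is the Laplace transform
of a non-negative combination of convolutions of non-negative measures. By
uniqueness of Laplace transforms, $h \geq 0$ almost everywhere. Dominated
convergence shows $h$ is continuous from above, so $h \geq 0$ everywhere. Take
$y_n = r_n^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Fix $t > 0$. We first compute the derivative and then determine its sign.

\emph{Step 1.} For positive widths $w = (w_{ij})_{i < j}$, let
$K(w) = \{x : |x_i - x_j| \leq w_{ij},\ i < j\}$. Let $g_s$ be the density of
$\rN_k(0, V + sI)$ and $P(w, s) = \int_{K(w)}g_s$. The derivative of $P$ in
$w_{ij}$ is twice the density of $X_i - X_j$ at $w_{ij}$, times the conditional
probability of the other constraints given $X_i - X_j = w_{ij}$. This is
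continuous in $(w, s)$ because every other difference has a non-degenerate
conditional distribution. By the heat equation,
$\partial P/\partial s = \frac12\int_{K(w)}\operatorname{div}(\nabla g_s)$, which
is also continuous. We may therefore use the chain rule along
$w_{ij}(s) = t(d_{ij}^2 + 2s)^{1/2}$. It is enough to treat $s = 0$, since $V$
can be replaced by $V + sI$.

Write $K = K\{w(0)\}$, and let $\phi$ be the standard normal density. For an
ordered pair $(i, j)$, with $b$ and $d$ as in Section \ref{sec:crit}, the facet
$K \cap \{b^\tsp x = td\}$ has outer unit normal $b/\sqrt{2}$. The integral of
$\psi g_0/\sqrt{2}$ over it is
$\{\phi(t)/d\}\,\E[\psi(X)\I\{X \in K\} \mid b^\tsp X = td]$. We have
$\nabla g_0(x) = -V^{-1}x\,g_0(x)$ and $w_{ij}'(0) = t/d$. The divergence theorem,
which applies on the unbounded set $K$ by the decay of $g_0$, now gives
\begin{equation}\label{eq:deriv}
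  \frac{\dd}{\dd s}G_{V + sI}(t)\Big|_{s = 0}
  = -\frac{\phi(t)}{2}\sum_{i \neq j}\frac{J_{ij}}{d_{ij}},
\end{equation}
where
\[
  J_{ij} = \E\left[(b^\tsp V^{-1}X - 2t/d)\,\I\{X \in K\} \mid b^\tsp X = td\right].
\]

\emph{Step 2.} We show $J_{ij} \geq 0$. Let $z = Vb/d$, and let the columns of
$B \in \R{k \times (k - 1)}$ be a basis of $b^\perp$ with $B^\tsp V^{-1}B = I$.
Then $z^\tsp V^{-1}z = 1$ and $B^\tsp V^{-1}z = 0$. Given $b^\tsp X = td$, the
vector $X$ is distributed as $tz + BZ$ with $Z \sim \rN_{k - 1}(0, I)$. Since
$b^\tsp V^{-1}z = 2/d$, the first factor in $J_{ij}$ becomes $\theta^\tsp Z$ with
$\theta = B^\tsp V^{-1}b$.

On the hyperplane $b^\tsp x = td$, put $y_l = x_l - (x_i + x_j)/2$. The
constraints for the pairs $\{i, l\}$ and $\{j, l\}$ are
$|y_l - td/2| \leq td_{il}$ and $|y_l + td/2| \leq td_{jl}$. By the triangle
inequality for standard deviations, they reduce to
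$t(d/2 - d_{il}) \leq y_l \leq t(d_{jl} - d/2)$. The facet is therefore the
intersection of the slabs
\[
  |y_l - tm_l| \leq t(d_{il} + d_{jl} - d)/2
  \quad\text{and}\quad
  |y_l - y_n| \leq td_{ln}, \qquad l, n \notin \{i, j\}.
\]
With $x = tz + BZ$, these are slabs in $Z$ as in Lemma \ref{lem:slabs}. Index
them by the edges of the complete graph whose vertices are the
$l \notin \{i, j\}$ and an extra vertex $o$, with slabs of the first kind
corresponding to edges $\{o, l\}$.

The normals around a cycle are linearly dependent, so an independent set $F$ is a
forest. Deleting $o$ splits the forest into components, each joined to $o$ by at
most one edge. Take the components as blocks, anchored at the endpoint of that
edge if there is one. This defines a pattern $\pi$. The equations defining $z_F$
say exactly that $x/t$ satisfies the constraints of $\pi$. Because
$x^\tsp V^{-1}x = t^2 + \|Z\|^2$, we get $tz + Bz_F = tx^\pi$. Hence
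$\theta^\tsp z_F = tT_\pi \geq 0$, and Lemma \ref{lem:slabs} gives
$J_{ij} \geq 0$.

By \eqref{eq:deriv}, $G_{V + sI}(t)$ is non-increasing in $s$. Finally,
$G_{V + sI}(t) = G_{I + V/s}(t) \to G_I(t)$ as $s \to \infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $\mathcal{L}$ be the space of vectors that sum to zero on every class, so
that $\mathcal{L}^\perp$ consists of the vectors constant on every class. The
feasible set for $x^\pi$ is a translate of $\mathcal{L}^\perp$, and so
$V^{-1}x^\pi \in \mathcal{L}$. With $z = Vb/d$ we also have
$V^{-1}z \in \mathcal{L}$. Thus $\xi = x^\pi - z$ satisfies
$V^{-1}\xi \in \mathcal{L}$, and
\[
  T_\pi = b^\tsp V^{-1}\xi = (Vf)^\tsp V^{-1}\xi = f^\tsp\xi.
\]
Direct calculation shows $z_i - z_j = d$ and $z_l - (z_i + z_j)/2 = \zeta_l$. It
follows that $\xi_i = \xi_j$, that $\xi_l - \xi_i = m_{l^*} - \zeta_l$ for
$l \in A$, and that $\xi_l + \zeta_l$ is constant on each free block. Since
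$f \in \mathcal{L}$, this gives \eqref{eq:dual}.
\end{proof}

\section{Proofs for Section \ref{sec:mult}}

In the setting of Theorem \ref{thm:mult}, condition (i) and the Cauchy--Schwarz
inequality show $\diag(a) - aa^\tsp$ is positive semi-definite. We have
\[
  d_{ln}^2 = 2s + a_l + a_n - (a_l - a_n)^2, \qquad l \neq n.
\]
Fix a pair with $a_i \leq a_j$, and put $\delta = a_j - a_i$,
$\omega = a_i + a_j$, and $\rho = 1 - \omega$. Then
\begin{equation}\label{eq:diff}
  d_{jl}^2 - d_{il}^2 = \delta(\rho + 2a_l), \qquad l \notin \{i, j\}.
\end{equation}
The next lemma says every interval center lies below every conditional mean. It
is the only place where condition (ii) is used.

\begin{lemma}\label{lem:sep}
Under the conditions of Theorem \ref{thm:mult}, $m_n \leq \zeta_l$ for all
$l, n \notin \{i, j\}$.
\end{lemma}

\begin{proof}
Let $e = 2a_n/\rho$. Adding condition (ii) for the pairs $\{i, n\}$ and
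$\{j, n\}$ shows $e \in [0, 1]$. By \eqref{eq:centers} and \eqref{eq:diff},
\[
  m_n = \frac{\delta\rho(1 + e)}{2(d_{in} + d_{jn})}
  \quad\text{and}\quad
  \zeta_l \geq \frac{\delta\rho}{2d},
\]
so it suffices to prove
\begin{equation}\label{eq:tri}
  d_{in} + d_{jn} \geq (1 + e)d.
\end{equation}

Suppose first $s = 0$. If $\omega = 0$, then $d = 0$ and there is nothing to
prove. Otherwise, $\delta \leq \omega$ gives
$d^2 = \omega - \delta^2 \geq \omega\rho > 0$. Consider
\begin{align*}
  \Psi &= 2(d_{in}^2 + d_{jn}^2) - (1 + e)^2d^2 - \delta^2\rho/\omega\\
  &= 2\omega + 2\rho e - (\omega - \rho e)^2 - \delta^2
     - (1 + e)^2(\omega - \delta^2) - \delta^2\rho/\omega,
\end{align*}
which is affine in $\delta^2 \in [0, \omega^2]$ for fixed $\omega$ and $e$. At
$\delta = \omega$ it equals $\rho e(2 - e) \geq 0$. At $\delta = 0$ it equals
\[
  \omega\rho + 2e(1 - \omega - \omega^2) - e^2(1 - \omega + \omega^2).
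\]
This is concave in $e$, with values $\omega\rho \geq 0$ at $e = 0$ and
$1 - 4\omega^2 \geq 0$ at $e = 1$. Hence $\Psi \geq 0$.

Now let $L = (d_{in} + d_{jn})^2$ and
$D = d_{jn}^2 - d_{in}^2 = \delta\rho(1 + e)$, and define
$\varphi(y) = y + D^2/y$. We have $L \geq d^2 > 0$ and $L \geq D$, so $\varphi$ is
strictly increasing on $[L, \infty)$. From $\Psi \geq 0$ and
$d^2 \geq \omega\rho$,
\[
  \varphi(L) = 2(d_{in}^2 + d_{jn}^2)
  \geq (1 + e)^2d^2 + \delta^2\rho^2/d^2 = \varphi\{(1 + e)^2d^2\}.
\]
This rules out $L < (1 + e)^2d^2$ and proves \eqref{eq:tri} for $s = 0$.

For $s > 0$, mark the values at $s = 0$ with a tilde. By Minkowski's inequality
and $1 + e \leq 2$,
\[
  (d_{in} + d_{jn})^2 \geq (\tilde{d}_{in} + \tilde{d}_{jn})^2 + 8s
  \geq (1 + e)^2(\tilde{d}^2 + 2s) = (1 + e)^2d^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Increasing $s$ preserves the hypotheses, so by Theorem \ref{thm:crit} we need
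only verify the pattern condition. Fix a pattern for $\{i, j\}$. Put
$v_l = s + a_l$ and $\eta = 1/v_i - 1/v_j \geq 0$. For a class $C$, let
$H_C = |C|/\sum_{l \in C}v_l^{-1}$ be the harmonic mean of its $v_l$, and note
$H_C \geq s$. Define
\[
  W = 1 - \sum_C\sum_{l \in C}(v_l - H_C)
    = \Big(1 - \sum_l a_l\Big) + \sum_C|C|(H_C - s).
\]
All terms on the right are non-negative. They do not all vanish, because
$H_C > s$ if $C$ contains an index with $a_l > 0$. Thus
\begin{equation}\label{eq:W}
  W > 0 \quad\text{and}\quad W \geq |R|(H_R - s).
\end{equation}

Let $\kappa = \eta H_R/W \geq 0$ and, for $l$ in the class $C$,
\[
  f_l = -\kappa\left(1 - \frac{H_C}{v_l}\right)
        + \I\{C = R\}\,\frac{b_l - \eta H_R/|R|}{v_l}.
\]
Since $\sum_l b_l/v_l = \eta$, the vector $f$ sums to zero on every class.
Consequently,
\[
  a^\tsp f = v^\tsp f = -\kappa(1 - W) - \eta H_R = -\kappa.
\]
For $l \in C$ we therefore have
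\[
  (Vf)_l = v_lf_l + \kappa a_l = b_l + \kappa(H_C - s) - \I\{C = R\}\,\eta H_R/|R|,
\]
so Lemma \ref{lem:dual} applies.

For $l \in A$, \eqref{eq:W} gives
\[
  -v_lf_l = \kappa(v_l - H_R + W/|R|) \geq \kappa(v_l - s) \geq 0.
\]
Together with Lemma \ref{lem:sep}, this shows every term of the first sum in
\eqref{eq:dual} is non-negative. Next, by \eqref{eq:diff}, $\zeta_l$ equals
$\delta v_l/d$ plus a constant. A free block $C$ therefore contributes
\[
  -\sum_{l \in C}f_l\zeta_l = -\frac{\delta}{d}\sum_{l \in C}f_lv_l
  = \frac{\delta\kappa}{d}\sum_{l \in C}(v_l - H_C),
\]
which is non-negative because the arithmetic mean is at least the harmonic mean.
Hence $T_\pi \geq 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
Let $\beta = \beta(p)$, $V = \diag(p) - \beta pp^\tsp$, and
$t = q_\alpha/\sqrt{2}$. Let $K$ be the set where $|x_i - x_j| \leq td_{ij}$ for
all $i < j$, with $d_{ij}$ computed from $V$. The function $\beta(\cdot)$ is
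continuous, so by the central limit theorem and Slutsky's lemma the coverage
converges to $\Prob(X \in K)$, where $X \sim \rN_k\{0, \diag(p) - pp^\tsp\}$. Here
the boundary of $K$ has probability zero because every $X_i - X_j$ has positive
variance.

Adding an independent centered normal vector to $X$ cannot increase the
probability of a symmetric convex set \citep{Anderson1955}. Adding one with
covariance matrix $(1 - \beta)pp^\tsp$ gives $\Prob(X \in K) \geq G_V(t)$. On
contrasts, $\beta V$ agrees with the matrix in Theorem \ref{thm:mult} for
$s = \beta p_{(k)}$ and $a_l = \beta(p_l - p_{(k)})$. Conditions (i) and (ii) hold
by the definition of $\beta$, so $G_V(t) \geq G_I(t) = 1 - \alpha$. Under the
condition in the last sentence of the corollary we have $\beta = 1$, and replacing
$\beta(\hat{p})$ by one does not change the limit.
\end{proof}

\section{Proof for Section \ref{sec:ancova}}\label{app:ancova}

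\begin{proof}[Proof of Theorem \ref{thm:ancova}]
The matrix $V + sI$ is proportional to $I + \tau\tau^\tsp/(1 + s)$, which also
satisfies the hypothesis. By Theorem \ref{thm:crit} it suffices to verify the
pattern condition for $V$.

Fix a pair with $\Delta = \tau_i - \tau_j \geq 0$, and a pattern. For
$l \notin \{i, j\}$ put $u_l = \tau_l - (\tau_i + \tau_j)/2$, and let
$h(u) = (2 + u^2)^{1/2}$. Then $d = h(\Delta)$, $\zeta_l = \Delta u_l/d$, and
$m_l = m(u_l)$, where
\[
  m(u) = \{h(u + \Delta/2) - h(u - \Delta/2)\}/2.
\]
Since $h''$ is positive, even, and decreasing on $[0, \infty)$,
\begin{equation}\label{eq:lip}
  0 \leq m'(u) = \frac12\int_{u - \Delta/2}^{u + \Delta/2}h''(y)\,\dd y
  \leq h'(\Delta/2) = \frac{\Delta}{\sqrt{8 + \Delta^2}}.
\end{equation}

Let $\tilde{\tau}$ be $\tau$ centered within each class, and put
$f = b - \kappa\tilde{\tau}$ with $\kappa = \Delta/(1 + \|\tilde{\tau}\|^2)$. Then
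$f$ sums to zero on every class and $Vf - b = \kappa(\tau - \tilde{\tau})$ is
constant on every class, so Lemma \ref{lem:dual} applies. A free block $C$
contributes $(\kappa\Delta/d)\sum_{l \in C}\tilde{\tau}_l^2 \geq 0$ to $T_\pi$.

For the anchored blocks, set $u_i = u_j = 0$, $i^* = i$, and $j^* = j$. Let
$\bar{u}$ be the mean of the $u_l$ over $R$, and $w_l = u_l - \bar{u}$. Then
$\tilde{\tau}_l = w_l$ for $l \in A$. Because $m(0) = 0$ and
$\sum_{l \in R}w_l = 0$, the first sum in \eqref{eq:dual} is $\kappa$ times
\begin{equation}\label{eq:root}
  \sum_{l \in R}w_l\left\{\frac{\Delta u_l}{d} - m(u_{l^*})\right\}
  = \frac{\Delta}{d}\sum_{l \in R}w_l^2
    - \sum_{l \in R}w_l\{m(u_{l^*}) - m(\bar{u})\}.
\end{equation}
By \eqref{eq:lip}, the last sum is at most
$\Delta(8 + \Delta^2)^{-1/2}\sum_{l \in R}|w_l||w_{l^*}|$. The quadratic form
$y_1(y_1 + \cdots + y_r)$ on $\R{r}$ has largest eigenvalue $(1 + \sqrt{r})/2$.
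Applying this to $\{i\}$, $\{j\}$, and the anchored blocks, each of which has at
most $k - 2$ elements, gives
\[
  \sum_{l \in R}|w_l||w_{l^*}| \leq \frac{1 + \sqrt{k - 2}}{2}\sum_{l \in R}w_l^2.
\]
Since $8 + \Delta^2 = d^2 + 6$, the expression \eqref{eq:root} is non-negative if
$(1 + \sqrt{k - 2})^2d^2 \leq 4(d^2 + 6)$. Equivalently,
$(k - 5 + 2\sqrt{k - 2})\,d^2 \leq 24$, which holds because $d^2 \leq 2\gamma$.
\end{proof}

We end with the example mentioned in the Discussion. Take $k = 22$,
$\tau_i = \epsilon$, and $\tau_j = -\epsilon$, with two anchored blocks of size
ten. In the first block let $\tau_l = \epsilon$ at the anchor and
$\tau_l = \epsilon/4$ elsewhere, and in the second use the opposite values. Then
$\bar{u} = 0$, and as $\epsilon \to 0$ we have
$m(\pm\epsilon) = \pm(\Delta\epsilon/d)\{1/2 + o(1)\}$. Hence \eqref{eq:root}
equals $2(\Delta\epsilon^2/d)\{1/2 - 9/16 + o(1)\}$, and $T_\pi < 0$ for small
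$\epsilon > 0$. This shows the pattern condition fails; it does not show that
\eqref{eq:conj} does.

\end{document}
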